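\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\zs}{\mathbb{Z}}
\newcommand{\cs}{\mathbb{C}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\st}[1]{\{\mathsf{#1}\}}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[A product formula for the group of the walk]
{Walks with small steps in the quarter plane:\\
a product formula for the group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousquet-M\'elou and Mishna attached a group of birational maps to each of
the 79 models of quarter plane walks with small steps. They proved that it
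is finite in exactly 23 cases. The difficulty is to show that the other 56
groups are infinite, and the proofs we know of rely on computations carried
out model by model, or on elliptic curves.

We give a short proof that uses neither. Gauss's lemma shows that if the
group is finite, and a coprimality condition holds, then a certain product
taken along the orbit of $(1,1)$ equals $1$. An elementary inequality bounds
this product from below by $1$, and the case of equality identifies the step
set. Up to symmetry, only one step set with an infinite group violates the
coprimality condition, and a change of variables reduces it to the general
case.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cS\subset\{-1,0,1\}^2\setminus\{(0,0)\}$ be a set of \emph{small
steps}. Let $q(i,j;n)$ be the number of $n$-step walks from $(0,0)$ to
$(i,j)$ that take their steps in $\cS$ and never leave the first quadrant,
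and let $Q(x,y;t)=\sum q(i,j;n)x^iy^jt^n$. Bousquet-M\'elou and
Mishna~\cite{BM} reduced the study of these series to 79 models, and sorted
the models by means of a group adapted from~\cite{FIM}. It is now known that
$Q$ is D-finite precisely when this group is finite (see~\cite{DEPR} for
the history of this result).

To define the group, write $\bx=1/x$, $\by=1/y$ and
\[
S(x,y)=\sum_{(i,j)\in\cS}x^iy^j
=A_{-1}(x)\by+A_0(x)+A_1(x)y=B_{-1}(y)\bx+B_0(y)+B_1(y)x .
\]
The \emph{side polynomials} $A_{\pm1}$ and $B_{\pm1}$ record the steps lying
on the four sides of the square $[-1,1]^2$. We call $\cS$ \emph{admissible}
if none of them is zero. In this case the involutions
\[
\Phi(x,y)=\Big(\bx\,\frac{B_{-1}(y)}{B_1(y)},\,y\Big),\qquad
\Psi(x,y)=\Big(x,\,\by\,\frac{A_{-1}(x)}{A_1(x)}\Big)
\]
preserve $S(x,y)$, and they generate the \emph{group of the walk} $G(\cS)$.

Theorem~3 of~\cite{BM} states that 23 of the 79 groups are finite and that 56
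are infinite. Finiteness is easily verified. Three approaches to the infinite
cases should be mentioned.
\begin{itemize}
\item {\bf Valuations and fixed points.} The original proof treats five
models by following valuations along an orbit. The other 51 fall into 14
symmetry classes. For each class one finds a fixed point of $\Psi\circ\Phi$,
eliminates its coordinates from the characteristic polynomial of the Jacobian
matrix, and checks that the result, of degree up to 14, has no cyclotomic
factor.
\item {\bf Irrational exponents.} For these 51 models, Bostan, Raschel and
Salvy~\cite{BRS} prove that the exponent in the asymptotic number of
excursions is irrational. This also forces the group to be infinite. The
calculations are done model by model, and are equivalent to the previous
ones~\cite{BBM}.
\item {\bf Elliptic curves.} Finite groups have been classified even when the
steps carry weights. Kauers and Yatchak~\cite{KY} described those of order at
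most 8. Hardouin and Singer~\cite{HS} bounded the order by 12, using
Mordell--Weil lattices. Building on this bound, Elvey Price, Humbert and
Raschel~\cite{EHR} completed the list with elliptic integrals, and Dragovi\'c
and Radnovi\'c~\cite{DR} did so with Cayley-type determinants. These results
are more general than ours, but they need the theory of elliptic surfaces and
the solution of sizeable polynomial systems.
\end{itemize}

\subsection{Results}
We name steps by compass directions, and single out three sets:
\[
\cK=\st{W,S,NE},\qquad \cH=\st{N,S,E,W,NE,SW},\qquad \cG=\st{E,W,NE,SW}.
\]
The first is Kreweras' model and the last is Gessel's. A set has a
\emph{vertical symmetry} if $B_1=B_{-1}$, and a \emph{horizontal symmetry} if
$A_1=A_{-1}$. In both cases we speak of an \emph{axial symmetry}.

\begin{Theorem}\label{thm:main}
Let $\cS$ be admissible. The group $G(\cS)$ is finite if and only if one of
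the following holds:
\begin{itemize}
\item[(a)] $\cS$ has an axial symmetry;
\item[(b)] $\cS$ is the image of $\cK$ or $\cH$ under a symmetry of the square;
\item[(c)] $\cS$ is the image of $\cG$ under a symmetry of the square.
\end{itemize}
Its order is then $4$, $6$ or $8$, respectively. Among the $79$ models, $16$
are of type {\rm(a)}, $5$ are of type {\rm(b)} and $2$ are of type {\rm(c)}.
The other $56$ have an infinite group.
\end{Theorem}

The theorem is due to Bousquet-M\'elou and Mishna, and our contribution is
its proof. The proof needs no computer and no list of the 56 models, and the
only result it quotes is Gauss's lemma. It rests on the identity
\[
\prod_{k=0}^{n-1}x_k\,y_k\,A_1(x_k)\,B_1(y_k)=1,
\]
where $(x_k,y_k)=(\Psi\circ\Phi)^k(1,1)$. This identity holds whenever
$G(\cS)$ has order $2n$ and opposite side polynomials have no common root.

\subsection{Comments and outline of the paper}
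Section~\ref{sec:models} counts the models, and Section~\ref{sec:group}
computes the orders of the finite groups. Both follow~\cite{BM}. The new
argument is in Sections~\ref{sec:product} and~\ref{sec:infinite}, which
establish the product formula and complete the proof of
Theorem~\ref{thm:main}.

The map $\Psi\circ\Phi$ is a QRT map, and the closest antecedent of our
argument comes from the study of these maps. Hamad, Hone, van der Kamp and
Quispel~\cite[Section~3]{HHKQ} split a symmetric QRT recurrence into
recurrences for numerators and denominators, prove coprimality with a
resultant, and deduce the growth of degrees. Our
relations~\eqref{eq:split} are of the same kind. Applying Gauss's lemma to
the two roots of a quadratic is also a classical step in the theory of
heights~\cite[Chapter~VIII]{Sil}, which guided us. What we have not seen
elsewhere is the product over a period and its combination with positivity.

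The second half of~\cite{BM} shows that $Q$ is D-finite for 22 of the 23
models with a finite group. This is independent of the infinite cases. For
completeness, Section~\ref{sec:series} gives a condensed proof, by the method
of~\cite{BM}. We end with some questions and a table.

\subsection{Preliminaries and notation}
The ring $R=\zs[x,\bx,y,\by]$ has unique factorization, and its units are the
monomials $\pm x^iy^j$. For $f,g$ in its field of fractions, we write
$f\doteq g$ if $f$ is $g$ times a unit of $R$. A polynomial of $R[T]$ is
\emph{primitive} if no prime of $R$ divides all its coefficients. By Gauss's
lemma, a product of primitive polynomials is primitive. Moreover, two
proportional primitive polynomials differ by a unit of $R$.

\section{The number of models}\label{sec:models}

The models of~\cite{BM} are the admissible sets that lie in none of the
half-planes
\[
i+j\le0,\qquad i\le j,\qquad i\ge j,
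\]
taken up to reflection in the first diagonal. The sets thus discarded give
counting problems that are trivial or involve only one constraint.

\begin{Lemma}\label{lem:count}
There are $79$ models. Of these, $16$ are of type {\rm(a)}, $5$ are of type
{\rm(b)} and $2$ are of type {\rm(c)}.
\end{Lemma}

\begin{proof}
In an admissible set, a side with no corner step must contain its midpoint.
Sorting by the number of corner steps gives $1+16+64+64+16=161$ admissible
sets. Each of the three half-planes contains 8 of them, and only
$\st{NE,SW}$ is counted twice. This leaves 138 sets. Among the admissible
sets fixed by the diagonal reflection, 16 contain $\st{NW,SE}$ and
$3\cdot3$ do not. Of these 25 sets, $4+1$ are discarded. Hence there are
$(138+20)/2=79$ models.

A discarded set has a horizontal side and a vertical side each reduced to one
corner step, so it has no axial symmetry. A set of type (b) or (c) is not
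discarded either, since its steps sum to zero and are not collinear.

A set with a vertical symmetry is described by a top row (3 non-empty
choices), a bottom row (3 non-empty choices) and a middle row (2 choices).
Only $\st{N,S}$ fails to be admissible, which leaves 17 sets. If two of them
define the same model, they have both axial symmetries, and so they are
unions of $\st{N,S}$, $\st{E,W}$ and the set of four corners. The only such
pair is formed of the four corners with $\st{N,S}$ and the four corners with
$\st{E,W}$. So there are 16 models of type (a).

Finally, $\cK$, $\cH$ and $\cG$ have respectively 4, 2 and 4 images under the
symmetries of the square. They form 3, 2 and 2 models.
\end{proof}

\section{The group of the walk}\label{sec:group}

From now on $\cS$ is admissible. Let $\Theta=\Psi\circ\Phi$. The group
$G(\cS)$ is dihedral, and its order is twice the order of $\Theta$. The pairs
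$(x_k,y_k)=\Theta^k(x,y)$ satisfy
\begin{equation}\label{eq:rec}
x_kx_{k+1}=\frac{B_{-1}(y_k)}{B_1(y_k)},\qquad
y_ky_{k+1}=\frac{A_{-1}(x_{k+1})}{A_1(x_{k+1})},
\end{equation}
and $S(x_k,y_k)=S(x_{k+1},y_k)=S(x,y)$. These recurrences involve no
subtraction. Hence all the $x_k$ and $y_k$ are defined and positive at
$x=y=1$.

\begin{Lemma}\label{lem:sym}
The order of $G(\cS)$ is invariant under the symmetries of the square.
Reflecting $\cS$ in the vertical axis replaces the points $(x_k,y_k)$ of the
orbit of $(1,1)$ by $(1/x_k,y_k)$. Reflecting it in the horizontal axis
replaces them by $(x_k,1/y_k)$.
\end{Lemma}

\begin{proof}
The first reflection exchanges $B_1$ with $B_{-1}$ and replaces $A_i(x)$ by
$A_i(\bx)$. It therefore conjugates $\Phi$ and $\Psi$ by
$(x,y)\mapsto(\bx,y)$, a map that fixes $(1,1)$. The second one is similar.
The diagonal reflection exchanges $\Phi$ and $\Psi$, up to conjugation by
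$(x,y)\mapsto(y,x)$.
\end{proof}

\noindent{\bf Examples}

\noindent{\bf 1.} If $\cS$ has a vertical symmetry, then $\Phi(x,y)=(\bx,y)$
and $A_i(\bx)=A_i(x)$. So $\Phi$ commutes with $\Psi$, and the group has
order 4.

\noindent{\bf 2.} Suppose that $B_{-1}/B_1=y^\mu$ and $A_{-1}/A_1=x^\nu$. Then
$\Theta(x,y)=(x^{-1}y^\mu,\,x^{-\nu}y^{\mu\nu-1})$. The matrix of exponents
has determinant 1 and trace $\mu\nu-2$, and it is not the identity.
\begin{itemize}
\item[--] For $\cK$ and $\cH$ we have $\mu=\nu=-1$. The trace is $-1$, so
$\Theta$ has order 3.
\item[--] For $\cG$ we have $\mu=-1$ and $\nu=-2$. The trace is $0$, so
$\Theta$ has order 4.
\item[--] For $\st{NE,SW}$ we have $\mu=\nu=-2$. The trace is $2$, so $\Theta$
has infinite order.
\end{itemize}

Together with Lemma~\ref{lem:sym}, these examples show that the sets of types
(a), (b) and (c) have groups of orders 4, 6 and 8. It remains to show that no
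other group is finite.

\section{A product formula}\label{sec:product}

We call $\cS$ \emph{coprime} if $A_1$ and $A_{-1}$ have no common root in
$\cs^*$, and neither have $B_1$ and $B_{-1}$. Since their coefficients are 0
or 1, each of $B_1$ and $B_{-1}$ is a power of $y$ times one of
\begin{equation}\label{eq:list}
1,\qquad 1+y,\qquad 1+y^2,\qquad 1+y+y^2 .
\end{equation}
In this section, $S$ stands for the element $S(x,y)$ of $R$.

\begin{Lemma}\label{lem:primitive}
Assume that $\cS$ is coprime. Let $z=r/s$, where $r,s\in R$ are non-zero and
have no common prime factor. Then
\[
P(T)=rs\,\big(B_1(z)\,T^2+(B_0(z)-S)\,T+B_{-1}(z)\big)
\]
is a primitive polynomial of $R[T]$.
\end{Lemma}

\begin{proof}
Expanding gives
\[
P(T)=r^2\,TA_1(T)+rs\,T\big(A_0(T)-S\big)+s^2\,TA_{-1}(T),
\]
so $P\in R[T]$. Suppose that a prime $\pi$ of $R$ divides $P$. If $\pi$
divides $r$, it does not divide $s$, and so it divides $TA_{-1}(T)$. This is
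impossible, as one coefficient of $A_{-1}$ equals 1. Similarly, $\pi$ does not
divide $s$.

Thus $z$ has a non-zero image $\zeta$ in the field of fractions of $R/(\pi)$.
In this field,
\[
B_1(\zeta)=B_{-1}(\zeta)=0\qquad\text{and}\qquad S=B_0(\zeta).
\]
By coprimality, $\zeta$ is a root of two distinct polynomials
of~\eqref{eq:list}. A non-zero root of $1+y+y^2$ is not a root of $1+y$ or of
$1+y^2$, in any field. Hence $1+\zeta=1+\zeta^2=0$, so that $\zeta=-1$ and
$2=0$. As 2 is prime in $R$, we get $\pi\doteq2$. Then $S$ is congruent modulo
2 to the constant $B_0(-1)$. This is absurd, because $S$ contains a
non-constant monomial with coefficient 1.
\end{proof}

\begin{Proposition}[{\bf Product formula}]\label{prop:product}
Assume that $\cS$ is coprime and that $\Theta^n$ is the identity, with
$n\ge1$. Then
\[
\prod_{k=0}^{n-1}x_k\,y_k\,A_1(x_k)\,B_1(y_k)\doteq1 .
\]
In particular, this product equals $1$ at $x=y=1$.
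\end{Proposition}

\begin{proof}
Take indices modulo $n$, and write $x_k=p_k/q_k$ and $y_k=r_k/s_k$ in lowest
terms in $R$. Consider the polynomial $P$ of Lemma~\ref{lem:primitive} for
$r=r_k$ and $s=s_k$. It vanishes at $x_k$, because $S(x_k,y_k)=S$.
By~\eqref{eq:rec}, its other root is $x_{k+1}$. Hence $P$ is proportional to
\[
(q_kT-p_k)(q_{k+1}T-p_{k+1}).
\]
Both polynomials are primitive, so their leading coefficients agree up to a
unit. This gives the first of the relations
\begin{equation}\label{eq:split}
r_ks_k\,B_1(y_k)\doteq q_kq_{k+1},\qquad
p_kq_k\,A_1(x_k)\doteq s_{k-1}s_k .
\end{equation}
The second follows in the same way, with the roles of $x$ and $y$ exchanged.
Multiplying the two relations and dividing by $q_k^2s_k^2$, we obtain
\[
x_k\,y_k\,A_1(x_k)\,B_1(y_k)\doteq\frac{q_{k+1}}{q_k}\cdot\frac{s_{k-1}}{s_k}.
\]
The right-hand side telescopes over a period. So the product is of the form
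$\pm x^iy^j$. At $x=y=1$ it is positive, and therefore equal to 1.
\end{proof}

\noindent{\bf Example.} The set $\st{W,S,NE,NW,SE}$ is coprime, with
$A_1=x+\bx$ and $B_1=y+\by$. The point $(1,1)$ is fixed by $\Theta$, so the
product at this point is $4^n$. Hence the group is infinite.

\section{Infinite groups via the product formula}\label{sec:infinite}

\subsection{The coprime case}

\begin{Proposition}\label{prop:positive}
Assume that $\cS$ is coprime and that $G(\cS)$ is finite. Then $\cS$ has an
axial symmetry, or its four side polynomials are monomials.
\end{Proposition}

\begin{proof}
Let $n$ be the order of $\Theta$, and set $x=y=1$. Define the positive numbers
\[
X=\prod x_k,\qquad Y=\prod y_k,\qquad
a_{\pm1}=\prod A_{\pm1}(x_k),\qquad b_{\pm1}=\prod B_{\pm1}(y_k),
\]
where $k$ runs from $0$ to $n-1$. By Lemma~\ref{lem:sym}, reflecting $\cS$ in
an axis inverts one of $X$ and $Y$ and preserves the other. These reflections
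affect neither the hypotheses nor the conclusion. We may thus assume that
$X\ge1$ and $Y\ge1$.

Proposition~\ref{prop:product} and the recurrences~\eqref{eq:rec} give
\[
XYa_1b_1=1,\qquad a_{-1}=Y^2a_1,\qquad b_{-1}=X^2b_1 .
\]
Moreover, since all terms are positive, we have for $\ell=\pm1$:
\begin{equation}\label{eq:ineq}
\begin{array}{l}
\text{if $x^i$ occurs in $A_\ell$, then $a_\ell\ge X^i$, with equality only if
$A_\ell=x^i$;}\\[2pt]
\text{if $y^j$ occurs in $B_\ell$, then $b_\ell\ge Y^j$, with equality only if
$B_\ell=y^j$.}
\end{array}
\end{equation}
Choose a monomial $x^i$ of $A_1$ and a monomial $y^j$ of $B_1$. As
$i,j\ge-1$,
\[
1=XYa_1b_1\ge X^{i+1}Y^{j+1}\ge1 .
\]
So equality holds throughout:
\[
A_1=x^i,\qquad B_1=y^j,\qquad X^{i+1}=Y^{j+1}=1 .
\]
It remains to examine $A_{-1}$ and $B_{-1}$.
\begin{itemize}
\item[--] If $X=Y=1$, then $a_{-1}=b_{-1}=1$. By~\eqref{eq:ineq}, $A_{-1}$ and
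$B_{-1}$ are monomials.
\item[--] If $X=1<Y$, then $B_1=\by$ and $b_{-1}=1/Y$. By~\eqref{eq:ineq},
$B_{-1}=\by$ as well, so $\cS$ has a vertical symmetry. Likewise, $Y=1<X$
gives a horizontal symmetry.
\item[--] If $X>1$ and $Y>1$, then $A_1=\bx$ and $B_1=\by$, so $\cS$ contains
$\mathsf{NW}$ and $\mathsf{SE}$. Thus $y$ occurs in $B_{-1}$ and $x$ occurs in
$A_{-1}$, whence $X^2/Y=b_{-1}\ge Y$ and $Y^2/X=a_{-1}\ge X$. This forces
$X=Y$ and equality in both places, so $B_{-1}=y$ and $A_{-1}=x$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\cS$ have a finite group and no axial symmetry. In view of
Sections~\ref{sec:models} and~\ref{sec:group}, we only have to show that $\cS$
is $\cK$, $\cH$ or $\cG$, up to a symmetry of the square.

Assume first that $\cS$ is coprime. By Proposition~\ref{prop:positive}, each
side of the square contains exactly one step. With no corner step, $\cS$ would
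be $\st{N,S,E,W}$, which has an axial symmetry. With more than one, it would
consist of two opposite corners, and its group would be infinite by
Example~2. So $\cS$ has exactly one corner step, and it is an image of $\cK$.

Assume now that $\cS$ is not coprime, say because $B_1$ and $B_{-1}$ have a
common root. They are distinct, but correspond to the same non-constant
polynomial of~\eqref{eq:list}. Hence they are $1+y$ and $1+\by$. After a
reflection, $\cS$ consists of $\cG$ and possibly $\mathsf N$ or $\mathsf S$.
Up to a half-turn, it is therefore $\cG$, $\cH$ or $\cE=\cG\cup\st{N}$.

We must exclude $\cE$. For this set, \eqref{eq:rec} reads
\[
x_kx_{k+1}=\frac1{y_k},\qquad y_{k-1}y_k=\frac1{x_k(1+x_k)} .
\]
Eliminating the $y_k$ gives $x_{k-1}x_{k+1}=1+1/x_k$. Consequently, the pairs
$(x_{2k},x_{2k+1})$ satisfy the recurrences~\eqref{eq:rec} of the set
$\cF=\st{N,S,E,W,SW}$, for which
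\[
A_1=B_1=1,\qquad A_{-1}=1+\bx,\qquad B_{-1}=1+\by .
\]
The map $(x,y)\mapsto(x_0,x_1)=(x,\bx\by)$ is birational, so it conjugates
$\Theta_\cE^2$ to $\Theta_\cF$. But $\cF$ is coprime, it has no axial
symmetry, and $1+\bx$ is not a monomial. By Proposition~\ref{prop:positive},
$\Theta_\cF$ has infinite order, and hence so has $\Theta_\cE$. \qed

\section{D-finite and algebraic solutions}\label{sec:series}

This section is not needed for Theorem~\ref{thm:main}. It uses the orbit sums
and half-orbit sums of~\cite{BM}. As we only seek the nature of $Q$, and not
closed forms, the three algebraic models can be treated together.

\begin{Proposition}[Bousquet-M\'elou and Mishna]\label{prop:series}
For the $22$ models with a finite group other than $\cG$, the series
$Q(x,y;t)$ is D-finite. For $\cK$, $-\cK$ and $\cH$ it is algebraic.
\end{Proposition}

We write $Q(x,y)$ for $Q(x,y;t)$. Let $K=1-tS(x,y)$, and let $\epsilon$ be 1
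if $\mathsf{SW}\in\cS$ and 0 otherwise. Appending a step to a walk, and
removing the walks that then leave the quadrant, gives
\begin{equation}\label{eq:func}
K\,xyQ(x,y)=xy-F(x)-\tilde F(y),
\end{equation}
where
\[
F(x)=txA_{-1}(x)Q(x,0)-\tfrac{\epsilon t}2Q(0,0),\qquad
\tilde F(y)=tyB_{-1}(y)Q(0,y)-\tfrac{\epsilon t}2Q(0,0).
\]

\subsection{Nineteen models via orbit sums}
Give $\Phi$ and $\Psi$ the sign $-1$, and sum~\eqref{eq:func} with signs over
the orbit of $(x,y)$. Each of the two generators preserves one coordinate, so
the terms $F$ and $\tilde F$ cancel in pairs:
\begin{equation}\label{eq:orbit}
\sum_{g\in G(\cS)}\sign(g)\,g\big(xyQ(x,y)\big)
=\frac1K\sum_{g\in G(\cS)}\sign(g)\,g(xy).
\end{equation}
We claim that extracting the positive part in $y$, and then in $x$, leaves
only $xyQ(x,y)$ on the left. If $\cS$ has a vertical symmetry, the first
extraction leaves $xyQ(x,y)-\bx yQ(\bx,y)$, and the claim follows. For
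$\st{W,N,SE}$ and $\st{N,S,E,W,NW,SE}$, the other points of the orbit are
\[
(\bx y,y),\ (\bx y,\bx),\ (\by,\bx),\ (\by,x\by),\ (x,x\by).
\]
For $\st{E,W,NW,SE}$, they are
\[
(\bx y,y),\ (\bx y,\bx^2y),\ (\bx,\bx^2y),\ (\bx,\by),\ (x\by,\by),\
(x\by,x^2\by),\ (x,x^2\by).
\]
Each of these pairs contains no positive power of $x$ or no positive power of
$y$, which proves the claim.

Lipshitz~\cite{Lip} proved that the Hadamard (coefficientwise) product of two
D-finite power series in several variables is D-finite. Consider a series in
$t$ whose coefficient of $t^n$ is a Laurent polynomial in $x,y$ with exponents
at least $-n-c$, for some constant $c$. Replacing $t$ by $txy$ and multiplying
by $(xy)^c$ turns it into a power series, and turns each extraction into a
Hadamard product with a rational series. So both extractions preserve
D-finiteness. This applies to the rational right-hand side
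of~\eqref{eq:orbit}. (In the case of a vertical symmetry, multiply by $A_1(x)$
before the first extraction and divide by it afterwards.) Hence $Q$ is
D-finite for these 19 models.

\subsection{Three models via half-orbit sums}
For $\cK$, $-\cK$ and $\cH$, put $z=\bx\by$. Then
\[
S=\alpha(\bx+\by+\bar z)+\beta(x+y+z),
\]
with $\alpha,\beta\in\{0,1\}$ not both zero. We have $\tilde F=F$,
$A_1=\alpha x+\beta$, $A_0=\alpha\bx+\beta x$ and $K=1-tA_0-tA_1(y+z)$. As $K$
is symmetric in $x$, $y$ and $z$, three instances of~\eqref{eq:func} give
\[
xyQ(x,y)+xzQ(x,z)-yzQ(y,z)=\frac{x(y+z)-\bx-2F(x)}K .
\]
Multiply by $tA_1$, use $tA_1(y+z)=1-tA_0-K$, and take the constant term in
$y$. The constant term of $1/K$ is $1/\sqrt\Delta$, where
$\Delta=(1-tA_0)^2-4t^2\bx A_1^2$. With $D(x)=\sum q(i,i;n)x^it^n$, we obtain
$U\sqrt\Delta=V$, where
\[
U=x-t(\alpha+\beta\bx)D(\bx),\qquad
V=x(1-tA_0)-tA_1\big(\bx+2F(x)\big).
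\]

Since $\Delta=1$ at $t=0$, each of its roots in $x$ is a Puiseux series in $t$
of positive or negative valuation. Grouping the roots accordingly gives the
canonical factorization $\Delta=\Delta_0\,\Delta_+(x)\,\Delta_-(\bx)$
of~\cite{Ges}. Its three factors are algebraic power series in $t$, equal to 1
at $t=0$. The first is free of $x$, and $\Delta_\pm$ are polynomials in their
argument with $\Delta_\pm(0)=1$. Set
\[
L=U\sqrt{\Delta_-(\bx)}=\frac V{\sqrt{\Delta_0\Delta_+(x)}}.
\]
The first expression is $x$ plus non-positive powers of $x$. The second
involves no power of $x$ below $\bx$, since
$V=-t\beta\bx-2t\alpha-t^2\beta^2Q(0,0)+O(x)$. Hence
\[
L=x+c_0-t\beta\bx/\sqrt{\Delta_0}
\]
for a series $c_0$ in $t$. Reading off $c_0$ from each of the two expressions
shows that both
\[
c_0+t\alpha\,Q(0,0)\qquad\text{and}\qquad
c_0+t^2\beta^2Q(0,0)/\sqrt{\Delta_0}
\]
are algebraic. The two coefficients of $Q(0,0)$ are different, so $c_0$ is
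algebraic. Then so are $L$, $V$, $F$ and finally $Q$, by~\eqref{eq:func}.
Algebraic series are D-finite, and Proposition~\ref{prop:series} follows. \qed

\section{Final comments and questions}

\subsection{Weighted steps}
We used the fact that all weights are 0 or 1 in Lemma~\ref{lem:primitive}, in
the inequalities~\eqref{eq:ineq}, and in listing the sets that are not
coprime. With general weights there are more ways for opposite sides to share
a root, and groups of order 10 appear~\cite{KY}. Is there a version of the
product formula that accounts for common roots, and yields the weighted
classification of~\cite{EHR,DR} without elliptic curves?

\subsection{Higher dimension}
For small steps in dimension 3, each generator still exchanges the two roots
of a quadratic, so Gauss's lemma still applies. The telescoping, however,
relies on the alternation of two generators. What should replace it?

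\section{Table}
The table lists the 23 models with a finite group. The result on Gessel's
model, in the last line, is quoted for information only.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|l|}\hline
Step sets & Models & $|G(\cS)|$ & Series $Q(x,y;t)$\\\hline
with a vertical symmetry & 16 & 4 & D-finite\\
$\st{W,N,SE}$, $\st{N,S,E,W,NW,SE}$ & 2 & 6 & D-finite\\
$\cK$, $-\cK$, $\cH$ & 3 & 6 & algebraic\\
$\st{E,W,NW,SE}$ & 1 & 8 & D-finite\\
$\cG$ & 1 & 8 & algebraic~\cite{BK}\\\hline
\end{tabular}
\end{center}

\end{document}
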